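\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\TT{\mathbb T}
\def\t{\mathfrak t}\def\q{{/\!/}}
\def\Spin{\mathrm{Spin}}\def\PSO{\mathrm{PSO}}\def\RP{\R\mathrm P}
\def\aff{\mathrm{aff}}\def\Tor{\operatorname{Tor}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cS{\mathcal S}\def\cX{\mathcal X}

\title{Langlands dual sectors for all compact connected Lie groups, and torsion in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. The extended quotient $T\q W$ is a union of sectors, which Majda, Niblo, Plymen and Wright compared with their Langlands duals for almost simple $G$. We show that for every $G$, once $2$ is inverted, each component of a sector has the homotopy type of an explicit product of a torus and spheres. Consequently dual sectors are always dyadically homotopy equivalent. We determine exactly which Dynkin types can obstruct an integral equivalence; these include $D_4$ and $E_7$. We also compute the torsion in $K_W^*(T)$ for $\Spin(2n)$ and $\PSO(2n)$, settling a question of the same authors. It first appears for $n=9$, and in the Spin case it is invisible in the sectors.
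\end{abstract}

\tableofcontents

\section{Introduction}

The ABPS conjecture \cite{ABPS} models the tempered Iwahori-spherical representations of a split reductive $p$-adic group on an extended quotient
\[
T\q W=\bigsqcup_{[w]}T^w/Z(w).
\]
Here $T$ is a maximal torus in a compact form $G$ of the dual group, $w$ runs over representatives of the conjugacy classes of the Weyl group $W$, and $Z(w)$ is the centraliser. The spaces $T^w/Z(w)$ are the \emph{sectors}. By \cite{BC} their complex cohomology computes $K_W^*(T)\otimes\C$.

Let $T^\vee$ be the maximal torus of the compact Langlands dual $G^\vee$. Niblo, Plymen and Wright proved a duality between the equivariant $K$-theories of $T$ and $T^\vee$ \cite{NPW1}. They found that dual sectors are homotopy equivalent in types $A_n$ and $E_6$ \cite{NPW2,NPW3}, and conjectured this for all semisimple groups. Majda verified it for $E_7$ \cite{Maj}. The four authors then computed the sectors in types $B_n$, $C_n$ and $D_n$ \cite{MNPW}. The conjecture fails for certain sectors of $\Spin(2n)$ and $\PSO(2n)$, but there they obtain a \emph{dyadic homotopy equivalence}. This means a map, between spaces with abelian fundamental groups, which is bijective on $\pi_0$ and on $\pi_i\otimes\Z[1/2]$ for all $i\geq1$.

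Theorem 1 and Corollary 2 of \cite{MNPW} are stated for semisimple groups, but the calculations behind them concern almost simple groups. A general group is a central quotient of a product, and its sectors need not be products of sectors. We treat the general case, allowing also a central torus, by an argument which does not use the earlier tables of sectors.

Write $w=(w_i)$ according to the irreducible factors of $W$. We say that $w_i$ \emph{contributes a sphere $S^\delta$} in the following two cases.
\begin{itemize}
\item The factor has type $D_n$ with $n\geq 4$, the signed permutation $w_i$ has no negative cycles, its odd cycles have distinct lengths, and there are $\delta\geq2$ of them.
\item The factor has type $E_7$, the smallest parabolic subgroup containing $w_i$ has type $A_4+A_1$, and $\delta=2$.
\end{itemize}
Let $S^{\delta_1},\dots,S^{\delta_r}$ be the spheres contributed, let $k$ be the dimension of the subspace of $\t=\mathrm{Lie}(T)$ fixed by $Z(w)$, and put
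\[
M_w=\TT^k\times S^{\delta_1}\times\dots\times S^{\delta_r}.
\]

\begin{theorem}\label{main}
Let $G$ be any compact connected Lie group and let $w\in W$. The sectors $T^w/Z(w)$ and $(T^\vee)^w/Z(w)$ have the same number of components. For every component $X$ of either sector there are dyadic homotopy equivalences $X\to M_w$ and $M_w\to X$, and if $r=0$ then $X$ is homotopy equivalent to $\TT^k$.

In particular, dual sectors are always dyadically homotopy equivalent.
\end{theorem}

This leads to the exact range of Dynkin types for which the original conjecture is true.

\begin{theorem}\label{sharp}
If every simple factor of the compact connected group $G$ has one of the types
\[
A_n,\ B_n,\ C_n,\ D_5,\ D_7,\ E_6,\ E_8,\ F_4,\ G_2,
\]
then all dual sectors are homotopy equivalent. For each remaining type, namely $E_7$ and $D_n$ with $n\geq4$, $n\neq5,7$, there is a semisimple group with all factors of that type for which some pair of dual sectors is not homotopy equivalent.
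\end{theorem}

Examples are $\Spin(8)^3/(\Z/2)$ and $E_7^3/(\Z/2)$. So the list of exceptions in \cite[Theorem 1]{MNPW} is complete only for almost simple groups.

\bigskip

We turn to $K$-theory. The sectors of $\PSO(2n)$ can have torsion in their cohomology, while those of $\Spin(2n)$ cannot. The introduction of \cite{MNPW} leaves open whether this torsion appears in equivariant $K$-theory. For a partition $\mu$ let $\delta(\mu)$ be the number of odd parts, and put
\[
t_n=\sum_\mu\left\lfloor\frac{\delta(\mu)-1}2\right\rfloor,
\]
summed over the partitions of $n$ with at least one odd part and no repeated odd part. Thus $t_n>0$ exactly when $n\geq9$ and $n\neq10,12,14$.

\begin{theorem}\label{K}
Let $W=W(D_n)$ with $n\geq4$, and read degrees modulo $2$. The torsion subgroups of $K_W^{n+1}(T_{\PSO(2n)})$ and $K_W^{n}(T_{\Spin(2n)})$ are both $(\Z/2)^{t_n}$. The other two $K$-groups are torsion-free. Consequently there are abstract isomorphisms
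\[
K_W^j(T_{\PSO(2n)})\cong\bigoplus_iH^{j+2i}(T_{\PSO(2n)}\q W;\Z),
\]
while the corresponding statement for $\Spin(2n)$ is false whenever $t_n>0$.
\end{theorem}

Solleveld \cite{Sol} asked whether the $K$-theory of an affine Hecke algebra can have torsion. Theorem \ref{K} shows that it can, at $q=1$. It also contradicts Theorem 3 of the introduction to \cite{Sol}; we discuss this in Section \ref{nine}. We do not compute the integral $K$-theory for other groups, and we make no integral claim about the Iwahori-spherical $C^*$-algebra itself.

\bigskip

Section 2 collects what we need about quotients of tori. In Section 3 we show that all components of a sector are quotients of tori by one and the same linear group. Section 4 analyses this group and proves Theorem \ref{main}. Section 5, which is independent of Sections 2--4, proves Theorem \ref{K}. Section 6 contains the proof of Theorem \ref{sharp} and the example of $D_9$.

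\section{Preliminaries}

\subsection{Sectors and affine Weyl groups}\label{setup}

Fix a $W$-invariant inner product on $\t$, and write $T=\t/L$ and $T^\vee=\t/L^*$. Let $Q$ be the coroot lattice and $P$ the coweight lattice in the span of $Q$. Then $Q\subseteq L\subseteq P\oplus\t^W$. Put $\widetilde W=L\rtimes W$, and let $t_\lambda$ denote translation by $\lambda$. An affine transformation is \emph{elliptic} if it has exactly one fixed point.

Let $U=\t^w$. After conjugating $w$, the pointwise stabiliser of $U$ is a standard parabolic subgroup $W_I$, and $w$ is elliptic on $\t_I=U^\perp$. We write $Q_I\subseteq P_I$ for the coroot and coweight lattices of $I$ in $\t_I$. The setwise stabiliser of $U$ is $W_I\rtimes N$, where $N$ is the stabiliser of the set of simple roots $I$ \cite{How}. The group $N$ acts faithfully on $U$, and it is the image of $Z(w)$ in $O(U)$ \cite[Theorem 1.1]{KPR}. The pair $(U,N)$ is the same for $G$ and $G^\vee$.

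The preimage of $T^w$ in $\t$ is the disjoint union of the affine subspaces $\t^u$, where $u=t_\lambda w$ and $\lambda\in L\cap\t_I$. The group $L\rtimes Z(w)$ permutes these subspaces as it conjugates the elements $u$. Hence each component of the sector has the form
\begin{equation}\label{comp}
\t^u/Z_{\widetilde W}(u).
\end{equation}

\begin{lemma}\label{count}
Dual sectors have the same number of components.
\end{lemma}

\begin{proof}
The groups $\pi_0(T^w)$ and $\pi_0((T^\vee)^w)$ are $Z(w)$-equivariantly Pontryagin dual \cite[Theorems 2 and 3]{NPW3}. An automorphism has equally many fixed points on a finite abelian group and on its dual, so Burnside's lemma gives equal numbers of orbits.
\end{proof}

\subsection{Linear quotients of tori}

For a finite group $N\subseteq O(U)$ preserving a lattice $\Lambda\subset U$, put $X(\Lambda,N)=U/(\Lambda\rtimes N)$.

\begin{lemma}\label{reduce}
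Let $U'$ be the subspace fixed by all reflections in $N$. Let $N'$ be the image of $N$ in $O(U')$, and $\Lambda'$ the orthogonal projection of $\Lambda$ to $U'$. Then $X(\Lambda,N)\simeq X(\Lambda',N')$.
\end{lemma}

\begin{proof}
The subspace $U'$ is rational, so $\Lambda'$ is a lattice. Let $\Gamma_0$ be the normal subgroup of $\Gamma=\Lambda\rtimes N$ generated by affine reflections. For each reflection $\rho\in N$, the line $(1-\rho)U$ contains a nonzero lattice vector, so mirrors parallel to that of $\rho$ recur periodically. A closed chamber of $\Gamma_0$ therefore has the form $C\times U'$, with $C$ compact and convex.

The chamber is a strict fundamental domain for $\Gamma_0$, and $\Gamma=\Gamma_0\rtimes\Gamma_C$ with $\Gamma_C$ its stabiliser. So $U/\Gamma=(C\times U')/\Gamma_C$. Contracting $C$ linearly to its centroid is equivariant, and gives $U/\Gamma\simeq U'/\Gamma_C$. Since $\Gamma_0$ acts trivially on the factor $U'$, the group $\Gamma_C$ acts there as $\Lambda'\rtimes N'$.
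\end{proof}

Repeating the passage from $(U,N)$ to $(U',N')$ until no reflections remain gives a pair which we call the \emph{core} of $(U,N)$. It does not depend on $\Lambda$, and it has the same invariant vectors as $(U,N)$. The core of a product is the product of the cores.

\begin{lemma}\label{dyadic}
Let $H\subseteq O(U)$ be an elementary abelian $2$-group preserving lattices $\Lambda$ and $\Lambda'$. Then there is a dyadic homotopy equivalence $X(\Lambda,H)\to X(\Lambda',H)$.
\end{lemma}

\begin{proof}
The module $\Lambda[1/2]$ is the direct sum of its intersections with the isotypic subspaces of $U$, and likewise for $\Lambda'$. So the two are isomorphic over $\Z[1/2][H]$. After an equivariant linear change of coordinates, we may assume that $\Lambda\subseteq\Lambda'$ with index a power of $2$. We show that the natural map has the required property.

The elements of $\Lambda\rtimes H$ with fixed points generate $\Lambda_f\rtimes H$, where
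\[
\Lambda_f=\sum_{h\in H}\Lambda\cap(1-h)U .
\]
By Armstrong's theorem \cite{Arm}, $X(\Lambda,H)$ has fundamental group $\Lambda/\Lambda_f$ and universal cover $U/(\Lambda_f\rtimes H)$. Now $\Lambda_f[1/2]=\Lambda[1/2]\cap(U^H)^\perp=\Lambda'_f[1/2]$. So the map is an isomorphism on $\pi_1\otimes\Z[1/2]$.

The homology of the universal cover with coefficients in $\Z[1/2]$ is $(\bigwedge^*\Lambda_f[1/2])^H$, and the map is an isomorphism on this too. The Whitehead--Serre theorem \cite[Theorem 8.6]{FHT} gives the isomorphisms on $\pi_i\otimes\Z[1/2]$ for $i\geq2$.
\end{proof}

Let $H_\delta$ be the group of even sign changes of $\R^\delta$. As in \cite[\S5]{MNPW}, the space $X(\Z^\delta,H_\delta)$ consists of two cubes $[0,\frac12]^\delta$ glued along their boundaries, so it is $S^\delta$.

\section{The components of a sector}

A component of $T^w$ need not be preserved by all of $Z(w)$. We show that its stabiliser nevertheless induces all of $N$. This is an affine version of the theorem that elliptic classes never fuse \cite[\S3.2]{GP}.

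\begin{proposition}\label{split}
Every component of $T^w/Z(w)$ is homeomorphic to $X(\Lambda,N)$ for some $N$-invariant lattice $\Lambda\subset U$.
\end{proposition}

We begin with a lemma on irreducible root systems. In it we write $W_\aff=Q\rtimes W$, and $\kappa:P\rtimes W\to P/Q$ is the quotient by $W_\aff$.

\begin{lemma}\label{class}
Let the root system be irreducible, and let $u\in P\rtimes W$ be elliptic. The conjugacy class of $u$ in $P\rtimes W$ contains a $W_\aff$-conjugacy class $\cC$ which is preserved by every automorphism of the Dynkin diagram fixing $\kappa(u)$. In type $A$, the class $\cC$ can be chosen to depend only on $\kappa(u)$, compatibly with isomorphisms of diagrams.
\end{lemma}

\begin{proof}
\emph{Type $A_{m-1}$.} The linear part of $u$ is a Coxeter element $c$, and $(1-c)P=Q$. So $\kappa(u)$ determines the class of $u$ in $P\rtimes W$.

Let $\omega$ be the element preserving the fundamental alcove with $\kappa(\omega)=\kappa(u)$, and let $d$ be its order. Let $F$ be the face spanned by the $\omega$-orbit of the vertex $0$. Its stabiliser in $W_\aff$ is $W_F\cong(S_{m/d})^d$, and $\omega$ permutes the factors cyclically. The elements $v\omega$, with $v\in W_F$ and $(v\omega)^d$ a Coxeter element of $W_F$, form a single $W_F$-conjugacy class. Each fixes only the barycentre of $F$, so is elliptic. Let $\cC$ be their $W_\aff$-class. The construction involves no choices.

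Among the other types, only $D_m$ $(m\geq4)$ and $E_6$ have diagram automorphisms.

\emph{The case $\kappa(u)=0$.} After conjugation, the fixed point of $u$ is a vertex $x$ of the fundamental alcove. Conjugating further by the stabiliser of the alcove in $P\rtimes W$, we may assume that all diagram automorphisms fix $x$. Indeed, in $\widetilde D_m$ any vertex which they move is equivalent to $0$, and in $\widetilde E_6$ we may rotate $x$ onto the leg containing $0$.

Now $u$ is elliptic in the finite reflection group $W_x$. The automorphisms preserve each factor of $W_x$ which is not of type $A$. A factor of type $A$ has just one elliptic class, and in types $D$ and $E_6$ elliptic classes are determined by their characteristic polynomials \cite[Chapter 3]{GP}. So the automorphisms preserve the $W_x$-class of $u$, and we take $\cC$ to be its $W_\aff$-class.

\emph{The case $\kappa(u)\neq0$.} Suppose that a nontrivial automorphism fixes $\kappa(u)$. Then the type is $D_m$. After relabelling if $m=4$, we have $\kappa(u)=e_1+Q$, and the automorphism is the sign change $\sigma$ of the last coordinate.

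Thus $u\in\Z^m\rtimes W(D_m)$. It is a product of an even number of commuting factors $t_{\lambda_i}\eta_i$, where $\eta_i$ is a negative cycle and $\lambda_i$ is supported on the coordinates of $\eta_i$. The coordinate sum of $\sum\lambda_i$ is odd, so some $\lambda_i$ has even coordinate sum. That factor lies in $W_\aff\,\sigma$ and commutes with $u$. Hence $\sigma$ preserves the $W_\aff$-class of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Take $u=t_\lambda w$ as in \eqref{comp}. It acts trivially on $U$, and on $\t_I$ it is an elliptic element of $P_I\rtimes W_I$. The group $N$ acts on $\t_I$ by automorphisms of the diagram $I$. It fixes $\lambda+Q_I$, because $\nu\lambda-\lambda\in Q\cap\t_I=Q_I$ for $\nu\in N$.

Apply Lemma \ref{class} to each connected component of $I$. The product of the resulting classes is a $(Q_I\rtimes W_I)$-conjugacy class $\cC$. Within each simple factor of $G$, the diagram $I$ has at most one component not of type $A$, so $N$ preserves each such component. It follows that $N$ preserves $\cC$.

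The lattice $P$ projects onto $P_I$. So $u$ is conjugate under $P\rtimes W_I$ to some $u_0\in\cC$. Since $P\rtimes W$ normalises $\widetilde W$, we may replace $u$ by $u_0$ in \eqref{comp}. Write $\t^{u_0}=x_0+U$ with $x_0\in\t_I$.

For each $\nu\in N$ there is $v\in Q_I\rtimes W_I$ such that $v\nu$ commutes with $u_0$. This element preserves $\t_I$, so it fixes $x_0$, and it acts on $x_0+U$ by $x_0+y\mapsto x_0+\nu y$. Conversely, the linear part of any element of $Z_{\widetilde W}(u_0)$ preserves $U$, so it acts on $U$ as an element of $N$. Therefore $Z_{\widetilde W}(u_0)$ acts on $x_0+U$ as $\Lambda\rtimes N$, where $\Lambda$ is the group of translations it induces. This group lies between $L\cap U$ and the projection of $L$ to $U$, so it is a lattice.
\end{proof}

\section{The homotopy types of the sectors}

The pair $(U,N)$ is the product of the pairs for the simple factors and of $(\t^W,1)$. So it suffices to find its core when $W$ is irreducible.

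\begin{proposition}\label{core}
Let $W$ be irreducible. If $w$ contributes a sphere $S^\delta$, the core of $(U,N)$ is $(\R^\delta,H_\delta)$. Otherwise the group in the core is trivial.
\end{proposition}

\subsection{The classical types}

Let the positive cycles of $w$ have distinct lengths $n_i$ with multiplicities $d_i$. We read off $N$ from the usual description of $Z(w)$, recalled in \cite[\S\S3.2, 5.2]{MNPW}.

In type $A$ we have $N=\prod S_{d_i}$. In types $B$ and $C$, and in type $D$ when $w$ has a negative cycle, we have $N=\prod W(B_{d_i})$. These are generated by reflections, so the group in the core is trivial.

In type $D$ with no negative cycles, $U$ has one coordinate for each cycle. The group $N$ is the subgroup of $\prod W(B_{d_i})$ which makes an even number of sign changes on the odd cycles. Its reflections generate
\[
\prod_{n_i\text{ even}}W(B_{d_i})\times\prod_{n_i\text{ odd}}W(D_{d_i}).
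\]
So $U'$ has one coordinate for each odd length of multiplicity one. If some odd length is repeated, then $N'$ consists of all sign changes of $U'$, and the core is zero. Otherwise the core is $(\R^\delta,H_\delta)$, where $\delta$ is the number of odd cycles. The group $H_\delta$ is trivial for $\delta\leq1$.

\subsection{The exceptional types}

For $A_4+A_1$ in $E_7$, the space $U$ is a plane and $N=\{\pm1\}=H_2$ \cite{How}. In every other case we claim that $\dim U'\leq1$. The group in the core is then trivial, since $-1$ is a reflection of a line.

Call a node $s\notin I$ a \emph{mirror} if the longest element of $W_{I\cup\{s\}}$ negates the simple root $s$. That element then normalises $W_I$, and acts on $U$ as a reflection in the hyperplane where $s$ vanishes. These hyperplanes are independent. So it is enough to find a conjugate of $I$ with at most one node outside it which is not a mirror.

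A node $s$ fails to be a mirror exactly when its component in $I\cup\{s\}$ has type $A_m$, $D_{2m+1}$ or $E_6$ and the symmetry of that diagram moves $s$. There is nothing to prove if $I$ is empty or $\dim U\leq1$. Table \ref{tab} gives a suitable representative of every other class of parabolic subgroups; these classes are listed in \cite{How}. This completes the proof of Proposition \ref{core}.\qed

\begin{table}[h]
\centering
\begin{tabular}{c|l}
$F_4$&1, 4, 12, 13, 23, 34\\ \hline
each of $E_6,E_7,E_8$&2, 13, 23, 123, 234, 1234, 1235, 1245, 1356, 2345\\ \hline
also in $E_6$&146\\ \hline
also in $E_7$&257, 357, 2357, 2567, 12345, 12356, 12357,\\
&12457, 13456, 13567, 23457, 24567\\ \hline
also in $E_8$&257, 1468, 12345, 12356, 12357, 13456, 23457, 23468,\\
&24578, 25678, 123568, 234578, 234678, 235678,\\
&and the seven subsets of $\{1,\dots,7\}$ of size six
\end{tabular}
\caption{Subsets $I$ with at most one outside node which is not a mirror. Nodes are numbered as in Bourbaki: in type $E$ the chain is $1,3,4,5,\dots$, with $2$ joined to $4$.}\label{tab}
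\end{table}

\subsection{Proof of Theorem \ref{main}}

The invariant subspace $U^N$ is $\t^{Z(w)}$, which has dimension $k$. By Proposition \ref{core}, the core of $(U,N)$ is therefore
\[
\R^k\oplus\R^{\delta_1}\oplus\dots\oplus\R^{\delta_r}\quad\text{with the group}\quad H=H_{\delta_1}\times\dots\times H_{\delta_r}.
\]
By Proposition \ref{split} and Lemma \ref{reduce}, every component of either sector is homotopy equivalent to $X(\Lambda,H)$ for some lattice $\Lambda$ in this space. If $r=0$ this is a $k$-torus. In general the standard lattice gives $M_w$, and Lemma \ref{dyadic} provides the dyadic equivalences in both directions. Lemma \ref{count} completes the proof.\qed

\section{Equivariant $K$-theory in type $D_n$}

We realise the affine Weyl group of type $D_n$ inside that of type $C_n$, whose $K$-theory is torsion-free. We then split the latter into pieces, equivariantly for a Klein four-group.

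\subsection{The affine Weyl group of type $C_n$}

Let $D_\infty$ be generated by the reflections $a$ and $b$ of $\R$ in $0$ and $\frac12$. Let $\Gamma_n=D_\infty\wr S_n$ act on $\R^n$. Let $\epsilon_a$ be the character of $\Gamma_n$ which is $-1$ on each copy of $a$, and trivial on $S_n$ and on each copy of $b$. Define $\epsilon_b$ symmetrically. Their common kernel is the affine Weyl group $W_\aff$ of type $D_n$.

The group $V=\langle\epsilon_a,\epsilon_b\rangle\cong(\Z/2)^2$ acts on $\cA_n=C^*(\Gamma_n)$ by multiplying group elements by characters. The crossed product is Morita equivalent to $C^*(W_\aff)=C(T_{\PSO(2n)})\rtimes W$. Thus
\begin{equation}\label{morita}
K_W^*(T_{\PSO(2n)})\cong K_*(C^*(W_\aff))\cong K^V_*(\cA_n).
\end{equation}

Under induction, representation rings form graded rings \cite[Chapter I]{Mac}
\[
\cS=\bigoplus_kR(S_k)=\Z[h_1,h_2,\dots],\qquad
\cB=\bigoplus_kR(W(B_k))=\Z[x_1,\bar x_1,x_2,\bar x_2,\dots].
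\]
Here $h_k$ and $x_k$ are trivial characters, and the bar denotes tensoring with the character whose kernel is $W(D_k)$. Induction embeds $\cS$ in $\cB$ by $h_k=\sum_ix_{k-i}\bar x_i$, where $x_0=1$.

For odd $k$, let $y_k=\sum_{i\text{ even}}x_{k-i}\bar x_i$. This is induced from the trivial character of $\{\pm1\}\times S_k$, and $y_k+\bar y_k=h_k$. Looking at indecomposables, we see that $\cB$ is the polynomial ring over $\cS$ on the $y_k$ ($k$ odd) and the $x_k$ ($k$ even).

The simplex $0\leq z_1\leq\dots\leq z_n\leq\frac12$ is a strict fundamental domain for $\Gamma_n$. Its $p$-faces correspond to the expressions $n=i+k_1+\dots+k_p+j$ with all $k_l\geq1$. The stabiliser of such a face is
\[
W(B_i)\times S_{k_1}\times\dots\times S_{k_p}\times W(B_j).
\]
The Baum--Connes isomorphism and the skeletal filtration give a spectral sequence converging to $K_*(\cA_n)$ \cite{MV}. Its first page is the degree $n$ part of the normalised bar complex computing $\Tor^\cS_*(\cB,\cB)$. As $\cB$ is free over $\cS$, we obtain
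\begin{equation}\label{KA}
K_1(\cA_n)=0,\qquad\bigoplus_nK_0(\cA_n)=\cB\otimes_\cS\cB.
\end{equation}
The product is induced by the inclusions $\Gamma_m\times\Gamma_n\subset\Gamma_{m+n}$. The elements $\epsilon_a$ and $\epsilon_b$ act by the bar on the first and second factor respectively. We use primes for elements of the second factor.

\subsection{Odd torsion}

\begin{lemma}\label{odd}
The groups \eqref{morita} are finitely generated and have no odd torsion.
\end{lemma}

\begin{proof}
Apply the same spectral sequence to the $\Gamma_n$-space $\R^n\times\Gamma_n/W_\aff$. It converges to $K_*(C^*(W_\aff))$, and its second page is the degree $n$ part of $\Tor_*^\cS(\cD,\cD)$. Here $\cD_i=K_0^{W(B_i)}(\{\pm1\})$, so $\cD_0=\Z^2$ and $\cD_i=R(W(D_i))$ for $i\geq1$. Finite generation follows. The later differentials vanish rationally by the Chern character. So it suffices to show that the second page is torsion-free after inverting $2$, which we now do.

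Exchanging $\pm1$ splits the $\cS$-module $\cD$ into eigenspaces $\cD^+\oplus\cD^-$. Induction identifies $\cD^+$ with the bar-invariant summand of $\cB$, so $\cD^+$ is projective.

The module $\cD^-$ has a basis of difference characters $\Delta_\lambda$, one in degree $2|\lambda|$ for each partition $\lambda$. Such a character vanishes off the split classes. On the two classes $w^\pm_{2\nu}$ of cycle type $2\nu$ it takes the values $\pm2^{\ell(\nu)}\chi^\lambda(\nu)$ \cite[\S10.4]{GP}. Writing $p_k$ for the power sums, consider the characteristic map
\[
\cD^-\longrightarrow\cS_\Q/(p_1,p_3,\dots),\qquad f\longmapsto\sum_\nu\frac{f(w^+_{2\nu})}{|Z(w^+_{2\nu})|}\,p_{2\nu}.
\]
It is $\cS$-linear by Frobenius reciprocity. The centraliser has order $4^{\ell(\nu)}z_\nu$, where $z_\nu$ is the order of the centraliser of type $\nu$ in the symmetric group. So $\Delta_\lambda$ maps to the Schur function $s_\lambda$ with $p_{2k}/2$ substituted for each $p_k$.

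In the target, $h_k$ vanishes for odd $k$, and $h_{2k}$ equals $h_k$ with this same substitution. Hence $\cD^-\cong\cS/(h_1,h_3,\dots)$. The Koszul resolution shows that $\Tor_*^\cS(\cD^-,\cD^-)$ is a free $\cD^-$-module, so it is torsion-free. The terms involving $\cD^+$ are summands of sums of copies of $\cD$, so they are torsion-free too.
\end{proof}

\subsection{Decomposing the algebra}

We work in the triangulated category $KK^V$ \cite{MN}. Let $\xi$ be the plane, with $\epsilon_a$ negating the first coordinate and $\epsilon_b$ the second. Let $\cX\subset\xi$ be the union of the two axes, and $Y\subset\cX$ the set of four unit vectors. Then $C(Y)=C^*\langle a\rangle\oplus C^*\langle b\rangle$ as $V$-algebras, and $C_0(\cX)$ is the mapping cone of the unit $\C\to C(Y)$.

Put $J=C_0(\R\times\cX)$. There is an exact triangle $\C\to C(Y)\to J$, so $K_1(J)=0$ and $K_0(J)=\Z^Y/\Z$.

\begin{proposition}\label{decomp}
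There is a morphism in $KK^V$
\[
\Phi:\ \bigoplus_\mu J^{\otimes\delta(\mu)}\ \oplus\ \bigoplus_lC(V/V_l)\longrightarrow\cA_n
\]
which induces an isomorphism on the $2$-primary torsion of $K^V_*$. Here $\mu$ runs over the partitions of $n$ with no repeated odd part, and the $V_l$ form a finite list of subgroups of $V$.
\end{proposition}

\begin{proof}
\emph{Step 1: the module $\cB$.} Let $C_2$ act by the bar. Let $\cB_0\subset\cB$ be the $\cS$-span of the squarefree monomials in the $y_k$, so that
\[
\cB_0=\Z[h_2,h_4,\dots]\otimes\bigotimes_{k\text{ odd}}\Z[h_k]\{1,y_k\}.
\]
In degree $jk>0$, the $k$th factor has the basis $h_k^{j-1}y_k$, $h_k^{j-1}\bar y_k$. So $\cB_0$ is a permutation module, with Tate cohomology $\hat H^0=\mathbb F_2[h_2,h_4,\dots]$ and $\hat H^1=0$.

The ring $\cB$ is also a permutation module, with $\hat H^0=\mathbb F_2[x_k\bar x_k:k\geq1]$. Since $h_{2k}\equiv x_k\bar x_k$ modulo norms, the quotient $\cB/\cB_0$ has zero Tate cohomology. It is free over $\cS$. Dividing successively by $h_1,h_2,\dots$ shows that $(\cB/\cB_0)\otimes_\cS\Z$ also has zero Tate cohomology.

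A $\Z[C_2]$-lattice is a sum of trivial, sign and free modules, so in each degree this one is free. Lifting a homogeneous basis gives
\[
\cB=\cB_0\oplus(\cS\otimes F),
\]
where $F$ is a graded free $\Z[C_2]$-module.

\emph{Step 2: the module \eqref{KA}.} We now have
\[
\cB\otimes_\cS\cB=(\cB_0\otimes_\cS\cB_0)\oplus(F\otimes\cB)\oplus(\cB_0\otimes F),
\]
and
\[
\cB_0\otimes_\cS\cB_0=\Z[h_2,h_4,\dots]\otimes\bigotimes_{k\text{ odd}}\Z[h_k]\{1,y_k,y_k',y_ky_k'\}.
\]
In degree $k$, the $k$th factor of the latter has basis $h_k,y_k,y'_k$. In degree $jk$ with $j\geq2$, it is free over $\Z[V]$ on $h_k^{j-2}y_ky'_k$. So $\cB_0\otimes_\cS\cB_0$ is the sum of a free $\Z[V]$-module and of the modules
\begin{equation}\label{piece}
\prod_{\mu_i\text{ even}}h_{\mu_i}\cdot\bigotimes_{\mu_i\text{ odd}}\Z\{h_{\mu_i},y_{\mu_i},y'_{\mu_i}\},
\end{equation}
one for each partition $\mu$ with no repeated odd part.

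\emph{Step 3: the morphism.} Let $e_k\in\cA_k$ be the averaging projection of $S_k$. It defines an equivariant homomorphism $\C\to\cA_k$ with class $h_k$.

For odd $k$, the formula $g\mapsto(g,\dots,g)e_k$ defines equivariant homomorphisms from $C^*\langle a\rangle$ and from $C^*\langle b\rangle$ to $\cA_k$. They agree on the unit, so their difference factors through a morphism $J\to\cA_k$. This sends the four generators of $K_0(J)$ to $y_k,\bar y_k,-y'_k,-\bar y'_k$. It therefore identifies $K_0(J)$ with $\Z\{h_k,y_k,y'_k\}$. Multiplying these morphisms gives $J^{\otimes\delta(\mu)}\to\cA_n$, which identifies $K_0(J^{\otimes\delta(\mu)})$ with \eqref{piece}.

The rest of $K_0(\cA_n)$ is a sum of permutation modules $\Z[V/V_l]$. Either $V_l$ is trivial, or it is generated by $\epsilon_a$ or $\epsilon_b$. In the latter case the generator of the module is a product of two virtual characters, and the one on which $V_l$ acts is bar-invariant. An invariant virtual character lifts to $C_2$-equivariant $K$-theory, since an action of $C_2$ on a matrix algebra is implemented by a representation. So each generator lifts to $K_0^{V_l}(\cA_n)=KK^V(C(V/V_l),\cA_n)$. This defines $\Phi$, and $\Phi$ is an isomorphism on non-equivariant $K$-theory.

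\emph{Step 4: passing to $K^V_*$.} We use the standard fact that $K_*(B;\Z/2)=0$ implies $K_*(B\rtimes C_2;\Z/2)=0$. To see it, note that $K_*(B\rtimes\Z;\Z/2)=0$ by the Pimsner--Voiculescu sequence. The algebra $B\rtimes\Z$ is the mapping torus of the dual involution $\theta$ of $B\rtimes C_2$. So $1-\theta_*$ is bijective on $K_*(B\rtimes C_2;\Z/2)$, while $(1-\theta_*)^3=4(1-\theta_*)=0$.

Apply this twice to the cone of $\Phi$. Its $V$-equivariant $K$-groups are finitely generated and vanish with coefficients in $\Z/2$, so they are finite of odd order.
\end{proof}

\subsection{The torsion in each piece}

We use $K$-theory with compact supports, so that $K_j^V(J^{\otimes\delta})=K_V^{j+\delta}(\cX^\delta)$. The case $\delta=3$ of the next lemma corresponds to the $\Z/2$ invariant of the space group $F222$ found in \cite{SSG}.

\begin{lemma}\label{model}
For $\delta\geq1$, the group $K^0_V(\cX^\delta)$ has no $2$-torsion, and the $2$-primary torsion of $K_V^1(\cX^\delta)$ is $(\Z/2)^{\lfloor(\delta-1)/2\rfloor}$.
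\end{lemma}

\begin{proof}
\emph{Step 1: duality.} The complement of $\cX$ consists of four open quadrants, which $V$ permutes freely. So there is a cofibre sequence $\cX^+\to S^\xi\to V_+\wedge S^\xi$. The equivariant Spanier--Whitehead dual of $\cX^+$ is therefore $S^{-\xi}\wedge\Sigma V$, where $\Sigma$ is unreduced suspension. The dual of $(\cX^\delta)^+$ is $S^{-\delta\xi}\wedge\Sigma E$, where $E$ is the join of $\delta$ copies of $V$.

Let $\varepsilon\in\{0,1\}$ be the parity of $\delta$. Since $2\xi$ is a complex representation, the Thom isomorphism identifies the equivariant $K$-homology of $\cX^\delta$ with
\[
\mathcal N^*=\widetilde K_V^*(S^{\varepsilon\xi}\wedge\Sigma E).
\]
By the universal coefficient theorem, $K_V^j(\cX^\delta)$ and $\mathcal N^{j-1}$ have isomorphic torsion subgroups.

Completion at the augmentation ideal $\mathfrak I$ does not change the $2$-primary torsion of $\mathcal N^*$, because on $\mathfrak I\mathcal N^*$ it is $2$-adic completion. By the Atiyah--Segal theorem \cite{AS}, the completion is $K^*(Z_\infty,Z)$, where
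\[
Z=E_+\wedge_VS^{\varepsilon\xi}\ \subset\ Z_\infty=EV_+\wedge_VS^{\varepsilon\xi}.
\]

\emph{Step 2: the space $Z_\infty$.} This is $BV_+$ if $\varepsilon=0$. If $\varepsilon=1$ it is $\RP^\infty\wedge\RP^\infty$, a stable retract of $BV$ carrying all of its odd-dimensional cohomology. Recall that
\[
H^*(BV;\Z)=\Z[\alpha,\beta,\zeta]/(2\alpha,\,2\beta,\,2\zeta,\,\zeta^2+\alpha^2\beta+\alpha\beta^2),
\]
where $\alpha,\beta$ are first Chern classes and $\zeta$ has degree $3$. In the Atiyah--Hirzebruch spectral sequence, $d_3\alpha=d_3\beta=0$ and $d_3\zeta=\zeta^2$.

So in both cases $H^{2i+1}(Z_\infty)=(\Z/2)^i$, and $d_3$ is injective in odd degrees. Hence $d_3$ vanishes in even degrees and the sequence degenerates at $E_4$. Also $\widetilde K^0(Z_\infty)$ is torsion-free, being a summand of the completion of $R(V)$.

\emph{Step 3: the pair.} The complex $Z$ has dimension $d=\delta-1+2\varepsilon$, and $E$ is $(\delta-2)$-connected. So $H^s(Z_\infty,Z)$ vanishes for $s\leq d$. For $s=d+1$ it is torsion-free and maps onto $H^s(Z_\infty)$. For $s\geq d+2$ it equals $H^s(Z_\infty)$.

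Let $s_0$ be the even member of $\{d+2,d+3\}$. Comparison with Step 2 gives the following for the spectral sequence of the pair.
\begin{itemize}
\item $E_4^s=0$ for odd $s\geq d+2$.
\item $E_4^s$ maps isomorphically to $E_4^s(Z_\infty)$ for $s\geq d+4$. Hence all later differentials vanish.
\item $E_4^{s_0}=H^{s_0}(Z_\infty)$.
\end{itemize}
Thus $K^1(Z_\infty,Z)$ embeds in $H^{d+1}(Z_\infty,Z)$ and is torsion-free.

The torsion of $K^0(Z_\infty,Z)$ lies in filtration $d+2$ and maps to zero in $\widetilde K^0(Z_\infty)$. This map is an isomorphism in filtration $d+4$. So its kernel in filtration $d+2$ is
\[
\ker\bigl(E_4^{s_0}\to E_4^{s_0}(Z_\infty)\bigr)=d_3H^{s_0-3}(Z_\infty)\cong H^{s_0-3}(Z_\infty).
\]
This group is finite, so it is exactly the torsion. Finally, $s_0-3$ is $\delta-1$ for even $\delta$ and $\delta$ for odd $\delta$. In both cases the group is $(\Z/2)^{\lfloor(\delta-1)/2\rfloor}$.
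\end{proof}

\subsection{Proof of Theorem \ref{K}}

The groups $K^V_*(C(V/V_l))$ and $K^V_*(\C)$ are torsion-free, and $\delta(\mu)\equiv n$ modulo $2$. So \eqref{morita}, Lemma \ref{odd}, Proposition \ref{decomp} and Lemma \ref{model} give the torsion for $\PSO(2n)$.

By \cite{NPW1} we have $K^W_j(T_{\Spin(2n)})\cong K_W^j(T_{\PSO(2n)})$. The universal coefficient theorem moves this torsion into $K_W^{j+1}(T_{\Spin(2n)})$, giving the result for $\Spin(2n)$.

It remains to compare with cohomology. The ranks agree by \cite{BC}. By \cite[\S5]{MNPW}, each partition $\mu$ in the definition of $t_n$ gives a sector of $\PSO(2n)$ which is homotopy equivalent to $\RP^{\delta(\mu)}$ for odd $n$, and to $\Sigma\RP^{\delta(\mu)-1}$ for even $n$. All other components are contractible. The cohomology of this sector has torsion $(\Z/2)^{\lfloor(\delta(\mu)-1)/2\rfloor}$, in degrees of parity $n+1$, as required. For $\Spin(2n)$ every component is homotopy equivalent to a point or a sphere, so the cohomology is torsion-free.\qed

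\section{Examples and applications}

\subsection{The homotopy sector conjecture}

We prove Theorem \ref{sharp}. In type $D_n$ a sphere $S^\delta$ requires $\delta\equiv n$ modulo $2$, so for odd $n$ it requires $n\geq1+3+5$. Thus none of the listed types contributes a sphere, and the first assertion follows from Theorem \ref{main}. For odd $n\geq9$, the cycle type $(n-4,3,1)$ gives $S^3$ for $\Spin(2n)$ and $\RP^3$ for its dual, by \cite[Theorem 1]{MNPW}.

Now let $G_0$ be simply connected of type $D_{2m}$ $(m\geq2)$ or $E_7$. Its lattices satisfy $P=Q^*$ and $2P\subseteq Q$. Let $w_0$ be a Coxeter element of $W_I$, where $I$ has type $A_{2m-2}$ or $A_4+A_1$ respectively. Its fixed space $U_0$ is a plane, on which $N=\{\pm1\}$. Choose $z\neq0$ in the centre $P/Q$, and put
\[
G=G_0^3/\langle(z,z,z)\rangle,\qquad w=(w_0,w_0,1).
\]

We may take $I$ inside a subdiagram of odd connection index, of type $A_{2m-2}$ or $E_6$. Since $2P\subseteq Q$, this gives $P\cap\t_I=Q_I$. Dually, $Q$ projects onto $P_I$. It follows that $(1-w_0)Q=Q_I$, and that every coset of $Q$ in $P$ meets $U_0$.

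So for any lattice $Q^3\subseteq L\subseteq P^3$, the fixed set of $w$ in the corresponding torus is connected. By Lemma \ref{reduce}, the sector is homotopy equivalent to $X(\Lambda,H_2\times H_2)$. Here $\Lambda\subseteq(P\cap U_0)^2$ is the preimage of the projection of $L/Q^3$ to the first two factors.

For $G^\vee$, the group $L/Q^3$ is the annihilator of $(z,z,z)$, which projects onto $(P/Q)^2$. Then $\Lambda$ is a product, and the sector is homotopy equivalent to $S^2\times S^2$.

For $G$, we obtain instead $X=(S^2\times S^2)/\langle(\tau,\tau)\rangle$. The involution $\tau$ of $S^2=X(Q\cap U_0,H_2)$ is translation by $z$. It preserves orientation and has two fixed points. Removing the four singular points of $X$ leaves an oriented $4$-manifold $X^\circ$ with fundamental group $\Z/2$. Hence
\[
H^3(X;\Z)=H^3_c(X^\circ;\Z)\cong H_1(X^\circ;\Z)=\Z/2,
\]
and the dual sectors are not homotopy equivalent.\qed

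\subsection{The groups of type $D_9$}\label{nine}

We have $t_9=1$, from the partition $(5,3,1)$. Combining Theorem \ref{K} with the ranks in \cite[Appendix A]{MNPW} gives the following groups.
\[
\begin{array}{c|c|c}
G&K^0_W(T)&K^1_W(T)\\ \hline
\PSO(18)&\Z^{463}\oplus\Z/2&\Z^{13}\\
\Spin(18)&\Z^{463}&\Z^{13}\oplus\Z/2
\end{array}
\]

Theorem 3 of the introduction to \cite{Sol} asserts that $K_W^*(T)\cong H^*(T\q W;\Z)$ whenever all isotropy groups are Weyl groups and the right-hand side is torsion-free. The torus of $\Spin(18)$ satisfies both hypotheses, but not the conclusion.

The discrepancy appears to originate in \cite[\S1.1]{Sol}. There it is stated that the quotient $\overline R(W)$ of $R(W)$ by the characters induced from proper parabolic subgroups is torsion-free, with type $D$ left to analogy with type $B$. The following argument, which is independent of Section 5, shows that this fails.

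\begin{proposition}
The group $\overline R(W(D_9))$ has a nonzero torsion element.
\end{proposition}

\begin{proof}
Let $\theta$ be the inflation to $W(D_9)$ of the character of $S_9$ labelled by the self-conjugate partition $(3,3,3)$. An elliptic element of $W(D_9)$ has an even number of cycles, so its image in $S_9$ is an odd permutation. Hence $\theta$ vanishes on all elliptic elements. By \cite[Proposition 2.2.2]{Ree} it is zero in $\overline R(W(D_9))\otimes\C$.

Let $w$ have positive cycle type $(5,3,1)$. These are the diagonal hook lengths of $(3,3,3)$, so $\theta(w)=\pm1$. On the other hand, a proper parabolic subgroup is the stabiliser of a vector $v\neq0$. The value at $w$ of a character induced from it is a sum of integers indexed by $Wv\cap\t^w$, and the terms are constant on $Z(w)$-orbits. The centraliser acts on $\t^w$ as $H_3$, whose orbits on nonzero vectors have even size. So every such induced character is even at $w$, and $\theta\neq0$ in $\overline R(W(D_9))$.
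\end{proof}

The integral comparison in \cite{Sol} between the $K$-theory of an affine Hecke algebra and $K_W^*(T)$ also passes through the torsion-freeness of $\overline R(W)$. For that reason we have not used it to transfer Theorem \ref{K} to $p$-adic groups.

\begin{thebibliography}{99}

\bibitem{Arm} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem{AS} M. F. Atiyah and G. B. Segal, Equivariant $K$-theory and completion, \emph{J. Differential Geom.} 3 (1969), 1--18.

\bibitem{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, Geometric structure in smooth dual and local Langlands conjecture, \emph{Japan. J. Math.} 9 (2014), 99--136.

\bibitem{BC} P. Baum and A. Connes, Chern character for discrete groups, in \emph{A f\^ete of topology}, Academic Press, 1988, 163--232.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

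\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{How} R. B. Howlett, Normalizers of parabolic subgroups of reflection groups, \emph{J. London Math. Soc.} (2) 21 (1980), 62--80.

\bibitem{KPR} M. Konvalinka, G. Pfeiffer and C. R\"over, A note on element centralizers in finite Coxeter groups, \emph{J. Group Theory} 14 (2011), 727--745.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Maj} D. Majda, PhD thesis, as cited in \cite{MNPW}.

\bibitem{MNPW} D. Majda, G. A. Niblo, R. Plymen and N. Wright, Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group, arXiv:2607.07525.

\bibitem{MN} R. Meyer and R. Nest, The Baum--Connes conjecture via localisation of categories, \emph{Topology} 45 (2006), 209--259.

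\bibitem{MV} G. Mislin and A. Valette, \emph{Proper group actions and the Baum--Connes conjecture}, Birkh\"auser, 2003.

\bibitem{NPW1} G. A. Niblo, R. Plymen and N. Wright, Poincar\'e duality and Langlands duality for extended affine Weyl groups, \emph{Ann. K-Theory} 3 (2018), 491--522.

\bibitem{NPW2} G. A. Niblo, R. Plymen and N. Wright, Stratified Langlands duality in the $A_n$ tower, arXiv:1611.05218.

\bibitem{NPW3} G. A. Niblo, R. Plymen and N. Wright, Centralisers, complex reflection groups and actions in the Weyl group $E_6$, arXiv:2205.08230.

\bibitem{Ree} M. Reeder, Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups, \emph{Compositio Math.} 129 (2001), 149--181.

\bibitem{SSG} K. Shiozaki, M. Sato and K. Gomi, Atiyah--Hirzebruch spectral sequence in band topology: general formalism and topological invariants for 230 space groups, arXiv:1802.06694.

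\bibitem{Sol} M. Solleveld, Topological $K$-theory of affine Hecke algebras, \emph{Ann. K-Theory} 3 (2018), 395--460. Numbering follows arXiv:1610.06722.

\end{thebibliography}

\end{document}
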